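\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Orthonormal Unitary Bases for Arbitrary States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the GNS space $H$ of a state on a unital $C^*$-algebra $A$ has an orthonormal basis of unitaries of $A$. If $H$ is separable, or if $A$ is a von Neumann algebra and the state is normal, such a basis exists if and only if $\dim pH=\|p\xi\|^2\dim H$ for every projection $p$ in the commutant, where $\xi$ is the cyclic vector. The criterion can fail when neither assumption holds. If $A$ is separable and $H$ is infinite dimensional, the basis can be chosen with norm dense span in $A$. This extends the theorem of Crann, Kribs and Pereira on finite dimensional traces, as well as the recent solution of Kadison's problem on unitary bases. As an application, we characterize the regular inclusions of factors, of any type and index, that have an orthonormal basis in the normalizer.
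\end{abstract}

\maketitle

\section{Introduction}

Complex Hadamard matrices, unitary error bases and the canonical unitaries of a group algebra are all instances of one notion: a family of unitaries that forms an orthonormal basis with respect to a state. Crann, Kribs and Pereira \cite[Theorem 2.4]{ckp} showed that a finite dimensional von Neumann subalgebra of a matrix algebra has such a basis for the normalized trace exactly when this trace is its Markov trace. They deduced the conjecture of Bakshi and Gupta \cite{bg} on regular subfactors of finite index. Bakshi and Bhat \cite[Section 3]{bb} showed that no other faithful state works in finite dimensions, and went on to study finite dimensional inclusions.

In infinite dimensions the question goes back to Kadison, who asked it for $II_1$-factors. After De and Mukherjee \cite{dm} had constructed uniformly bounded bases, He, Tang and Zhang \cite{htz} solved the separable case. He, Tang, Xu and Zhang \cite{htxz} then characterized the diffuse tracial von Neumann algebras with a unitary basis. These solutions concern traces, and their unitaries are found in the weak closure. For a diffuse trace on a $C^*$-algebra, Thiel \cite{thiel} found a Haar unitary in the algebra itself; its powers are orthonormal, but need not be complete.

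In this note we give one criterion that covers all of these settings. The state need not be tracial or faithful, and the unitaries lie in the given $C^*$-algebra. We allow any state with separable GNS space and any normal state on a von Neumann algebra, and we show by an example that some such restriction is needed. For separable algebras in the infinite dimensional case, we also recover a feature of \cite{ckp} that a Hilbert space basis does not provide: the unitaries span the algebra in norm.

The main step is to write a given element \emph{exactly} as a multiple of a sum of unitaries that are almost exchangeable, since exchangeability forces them to be almost orthogonal. The idea of spreading one element thinly over many bounded ones is due to Ovsepian and Pe\l czy\'nski \cite{op}. In the nonseparable case we combine the extreme point and greedy arguments of \cite{htz,htxz} with chains of projections in the style of Amir and Lindenstrauss \cite{al}. These chains replace the conditional expectations that a trace would supply.

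\section{Main Result}

Let $\varphi$ be a state on a unital $C^*$-algebra $A$, with GNS triple $(\pi,H,\xi)$, and put $\M=\pi(A)''$. We write $a\xi$ for $\pi(a)\xi$, and say that a net in $A$ converges \emph{weakly} if its image under $\pi$ converges in the weak operator topology. A \emph{unitary basis} for $(A,\varphi)$ is a family of unitaries $u_i\in A$ such that the vectors $u_i\xi$ form an orthonormal basis of $H$. A \emph{symmetry} is a self-adjoint unitary.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $H$ is separable, or that $A$ is a von Neumann algebra and $\varphi$ is normal. Then $(A,\varphi)$ has a unitary basis if and only if
\begin{equation}\tag{$*$}\label{star}
\dim pH=\|p\xi\|^2\dim H\qquad\text{for every projection }p\in\M'.
\end{equation}
\end{theorem}

Here $t\kappa=\kappa$ for $t>0$ and an infinite cardinal $\kappa$. Since $\xi$ is separating for $\M'$, in infinite dimensions \eqref{star} says that every nonzero subrepresentation of $\pi$ has the same dimension as $\pi$. For a faithful trace on a finite dimensional algebra, Theorem \ref{main} is \cite[Theorem 2.4]{ckp}. For a faithful normal trace on a diffuse von Neumann algebra it is the equivalence of (i) and (iv) in the main theorem of \cite{htxz}, where the basis is moreover made of symmetries.

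The separable infinite dimensional case follows from a stronger statement, which allows coefficients in a finite dimensional subalgebra. The case $B=\C1$, $E=\varphi$ is the one needed for Theorem \ref{main}.

\begin{theorem}\label{dense}
Let $B\subseteq A$ be a finite dimensional $C^*$-subalgebra containing $1$, let $E:A\to B$ be a conditional expectation, and let $\varphi=\psi\circ E$ for a faithful state $\psi$ on $B$. Suppose that $\pi$ has no nonzero finite dimensional subrepresentation. Then for every countable set $S\subseteq A$ there are unitaries $u_1,u_2,\dots\in A$ such that $E(u_i^*u_j)=\delta_{ij}1$ and $S$ lies in the norm closure of $\sum_i u_iB$.
\end{theorem}

We keep the hypotheses of Theorem \ref{dense} until the end of its proof, and call unitaries \emph{orthonormal} if $E(u_i^*u_j)=\delta_{ij}1$. As $\psi(b^*E(x))=\la x\xi,b\xi\ra$ for $b\in B$, the map $E$ takes weakly convergent nets to norm convergent ones. A finite dimensional summand $z\M$ would give a finite dimensional subrepresentation on $zH=z\M\xi$. Hence $\M$ is the direct sum of a diffuse algebra and of algebras $\mathcal B(K)$ with $\dim K=\infty$.

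We use Lyapunov's theorem in the following form (see \cite{aa}). If $D$ is a diffuse abelian von Neumann algebra and $0\le a\le1$ in $D$, then any finite set of normal functionals takes the same values at $a$ as at some projection of $D$.

\begin{lemma}\label{partition}
\textup{(a)} Every self-adjoint contraction $b\in\M$ is a weak limit of symmetries in $\M$.

\textup{(b)} Let $\beta\in\M$ be self-adjoint with finite spectrum, and let $r\ge1$. There is a net of partitions of unity $(p_1,\dots,p_r)$ by projections in $\M$ such that
\[
f(\beta,p_1,\dots,p_r)-f(\beta,p_{\sigma(1)},\dots,p_{\sigma(r)})\to0\quad\text{weakly}
\]
for every noncommutative polynomial $f$ and every $\sigma\in S_r$.
\end{lemma}

\begin{proof}
All the nets are bounded, so we may treat the summands of $\M$ separately.

In the diffuse summand, choose a maximal abelian subalgebra $D$ containing $b$, respectively $\beta$; it is diffuse. Lyapunov's theorem applied to $(1+b)/2$ gives (a). Applied repeatedly, it gives partitions in $D$ with $p_k\to1/r$ weakly. For these, $f(\beta,p_1,\dots,p_r)=\sum_k f_k(\beta)p_k$ with fixed polynomials $f_k$, and (b) follows.

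In a summand $\mathcal B(K)$, let $K_0\subseteq K$ be finite dimensional. The compression $b_0$ of $b$ to $K_0$ dilates to the symmetry
\begin{equation}\label{halmos}
\begin{pmatrix} b_0&(1-b_0^2)^{1/2}\\ (1-b_0^2)^{1/2}&-b_0\end{pmatrix}\oplus1
\end{equation}
on $K$, and letting $K_0$ increase gives (a).

For (b), enlarge $K_0$ so that it is $\beta$-invariant. Inside an infinite dimensional eigenspace of $\beta$, choose $K_1\perp K_0$ of dimension $(r-1)\dim K_0$. Identify $K_0\oplus K_1$ with $K_0\otimes\C^r$ so that $K_0$ corresponds to $K_0\otimes(1,\dots,1)$. Put $p_k=1\otimes e_{kk}$, and add the projection onto $(K_0\oplus K_1)^\perp$ to $p_1$. On the reducing subspace $K_0\oplus K_1$, the permutation matrices of $\C^r$ commute with $\beta$, permute the $p_k$, and fix $K_0$ pointwise. So the difference in (b) has zero compression to $K_0$, and we again let $K_0$ increase.
\end{proof}

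The algebra $A$ may have no nontrivial projections, so we replace partitions by paths. Let $X\subseteq\T^n$ be compact, path connected and invariant under permutations of the coordinates, and let $J$ be a compact interval. Let $\F=C(X)*C(J)$ be the full unital free product, and let $x\in C(J)$ be the identity function. The group $S_n$ acts on $\F$ by permuting the coordinate functions $z_1,\dots,z_n\in C(X)$ and fixing $x$.

\begin{lemma}\label{exchange}
Let $\beta\in A$ be self-adjoint with spectrum in $J$. There is a net of unital $*$-homomorphisms $\theta:\F\to A$ with $\theta(x)=\beta$ such that $\theta(f-\sigma f)\to0$ weakly for all $f\in\F$ and $\sigma\in S_n$.
\end{lemma}

\begin{proof}
Choose a path $\gamma:[0,1]\to X$ that visits the points of one $S_n$-orbit at times $t_1,\dots,t_r$. Given a self-adjoint $\beta'$ with spectrum in $J$ and a positive contraction $h$, let $\theta_{\beta',h}$ be the homomorphism with $x\mapsto\beta'$ and $g\mapsto (g\circ\gamma)(h)$ for $g\in C(X)$.

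It is enough to make finitely many matrix coefficients of $\theta(f-\sigma f)$ small, for finitely many $f$ in the dense algebra generated by $x$ and $C(X)$. For such $f$, the element $\theta_{\beta',h}(f)$ is norm continuous in $\beta'$, uniformly in $h$. Choose $\beta'\in\M$ with finite spectrum in $J$ and close to $\pi(\beta)$ in norm.

If $h=\sum_k t_kp_k$ for a partition of unity $(p_k)$, then $\theta_{\beta',h}(f)$ is a fixed polynomial in $\beta'$ and the $p_k$, and replacing $f$ by $\sigma f$ permutes the $p_k$. By Lemma \ref{partition}(b), we can choose $h\in\M$ so that the given coefficients of $\theta_{\beta',h}(f-\sigma f)$, and hence those of $\theta_{\pi(\beta),h}(f-\sigma f)$, are small. By Kaplansky's density theorem, $h$ is a strong limit of elements $\pi(h')$ with $0\le h'\le1$ in $A$. Functional calculus and multiplication are strongly continuous on bounded sets, so $\theta=\theta_{\beta,h'}$ works for a suitable $h'$.
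\end{proof}

Suppose now that $Z_1,\dots,Z_n\in\F$ are unitaries, permuted by $S_n$ in the same way as the $z_k$, with $\sum_k Z_k=cx$ for some $c\ge0$. Along the net, the $\theta(Z_k)$ differ from one another by weakly null terms, and so do the $\theta(Z_k^*Z_l)$ with $k\ne l$. Both sums are known exactly, so
\begin{equation}\label{moments}
\theta(Z_k)\to\frac{c\beta}{n},\qquad
\theta(Z_k)^*\theta(Z_l)\to\frac{c^2\beta^2-n}{n(n-1)}\quad(k\ne l)
\end{equation}
weakly. We apply this twice.

\begin{lemma}\label{sums}
\textup{(a)} For each even $L$ there is a net of $L$-tuples of unitaries $w_j\in A$ such that $\sum_j w_j=0$ and, weakly, $w_j\to0$ and $w_j^*w_l\to-1/(L-1)$ for $j\ne l$.

\textup{(b)} There is a universal constant $\e_0\in(0,1)$ with the following property. If $b\in A$ is within $\e_0$ of a unitary, there is a net of $9$-tuples of unitaries $v_k\in A$ such that $\sum_k v_k=3b$ and, weakly, $v_k\to b/3$ and $v_k^*v_l\to(b^*b-1)/8$ for $k\ne l$.
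\end{lemma}

\begin{proof}
(a) Let $X\subseteq\T^L$ consist of the tuples that split into antipodal pairs. It is a union of tori, one for each perfect matching of $\{1,\dots,L\}$. The union of two perfect matchings is a bipartite graph, so any two of these tori share a vector of signs. Thus $X$ is path connected, and we apply \eqref{moments} with $Z_j=z_j$ and $c=0$.

(b) Let $X\subseteq\T^9$ consist of all permutations of the tuples
\[
(1,1,1,\zeta_1,-\zeta_1,\zeta_2,-\zeta_2,\zeta_3,-\zeta_3)
\]
in which at least two of the $\zeta_j^2$ equal $i$. Each point of $X$ is joined to the single orbit on which all $\zeta_j^2=i$. On this orbit an entry $1$ can be exchanged with any entry $\zeta\neq1$ by a path in $X$. To do so, rotate a pair $(\zeta,-\zeta)$ to $(1,-1)$, and then rotate back with the other entry $1$ as the partner of $-1$. These exchanges connect the orbit, so $X$ is path connected.

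Every $s\in X$ satisfies $\sum_k s_k=3$ and $\operatorname{Im}\sum_k s_k^2\ge2$. It follows that
\begin{equation}\label{chiral}
\Big|\sum_k s_kt_k\Big|<9\qquad(s,t\in X).
\end{equation}
Indeed, equality would give $t=\lambda\bar s$ for a scalar $\lambda$. The first condition forces $\lambda=1$, which the second excludes.

Let $J=[1-\e_0,1+\e_0]$, with $\e_0$ to be chosen, and define a real linear contraction on $\F$ by $Ty=\frac19\sum_k z_ky^*z_k$. The projective tensor product $C(X)\hat\otimes C(X)$ acts contractively on $\F$ by left and right multiplication, and $T^2$ is the action of
\[
m=\frac1{81}\sum_{k,l}z_k\bar z_l\otimes z_k\bar z_l .
\]
This commutative Banach algebra has character space $X\times X$, so by \eqref{chiral} the spectral radius of $m$ is less than $1$. Hence $1-T$ is invertible, with $\|(1-T)^{-1}\|\le C:=2\sum_{j\ge0}\|m^j\|$. The constant $C$ does not depend on $J$.

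For $y\in\F$, consider the unitaries $Z_k(y)=z_k\exp\big(\tfrac12(z_k^*y-y^*z_k)\big)$. Then
\[
\sum_k Z_k(y)=3+\tfrac92(1-T)y+R(y),
\]
where $R(0)=0$ and $R$ has Lipschitz constant at most $9(e^\rho-1)$ on the closed ball of radius $\rho$. Choose $\rho>0$ with $2C(e^\rho-1)\le\frac12$, and then $\e_0$ with $\frac23C\e_0\le\rho/2$. The map
\[
y\mapsto\tfrac29(1-T)^{-1}\big(3(x-1)-R(y)\big)
\]
is then a strict contraction of this ball into itself. It commutes with the action of $S_9$, so its unique fixed point $y$ is invariant. Thus the $Z_k=Z_k(y)$ are permuted by $S_9$ and have sum $3x$.

Finally, $b$ is invertible, so $b=u\beta$ with $u\in A$ unitary and $\beta=|b|$. The spectrum of $\beta$ lies in $J$. Put $v_k=u\,\theta(Z_k)$ and apply \eqref{moments} with $n=9$ and $c=3$.
\end{proof}

The next lemma turns approximate orthogonality into exact orthogonality.

\begin{lemma}\label{exact}
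Let $u_1,\dots,u_n\in A$ be orthonormal unitaries, and let $v\in A$ be a unitary with $\sum_j\|E(u_j^*v)\|\le\e$, where $0<\e<1$. Then there is a unitary $v'\in A$ with $\|v'-v\|\le12\sqrt\e$ and $E(u_j^*v')=0$ for all $j$.
\end{lemma}

\begin{proof}
Put
\[
y=\frac1{1+\e}\Big(v-\sum_j u_jE(u_j^*v)\Big),\qquad \delta=2\arctan\sqrt\e .
\]
Then $E(u_j^*y)=0$ and $\|y-v\|\le2\e$. Moreover, $y$ is invertible and $\cos\delta=\frac{1-\e}{1+\e}\le|y|\le1$. So $b=(y^*y-\cos^2\delta)^{1/2}/\sin\delta$ is a positive contraction. The element $g=\cos\delta+ib\sin\delta$ is invertible, with $g^*g=y^*y$ and $\|g-1\|\le\delta$. Hence $y=wg$ for a unitary $w\in A$.

For a symmetry $s$ we have $e^{i\delta s}=\cos\delta+is\sin\delta$. By Lemma \ref{partition}(a) and Kaplansky's theorem, $g$ is therefore a weak limit of unitaries $e^{i\delta h}$ with $h\in A$ a self-adjoint contraction. So we can choose $v_1=we^{i\delta h}$ with $\sum_j\|E(u_j^*v_1)\|\le\e/4$. We also have
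\[
\|v_1-v\|\le\|e^{i\delta h}-g\|+\|y-v\|\le2\delta+2\e\le6\sqrt\e .
\]
Repeating this with $\e/4,\e/16,\dots$ gives a norm Cauchy sequence of unitaries, whose limit is the required $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $u_1,\dots,u_n$ be orthonormal unitaries (possibly $n=0$) and let $a_0\in A$. We show that finitely many unitaries can be added to this orthonormal family so that $a_0$ is as close as we like, in norm, to its right $B$-span. The theorem follows by treating each element of $S$ with each tolerance $1/k$ in turn.

Put $a_1=a_0-\sum_i u_iE(u_i^*a_0)$. By Lemmas \ref{sums}(a) and \ref{exact}, there is a unitary $w$ with $E(u_i^*w)=0$ for all $i$. The determinant of $E\big((a_1+tw)^*(a_1+tw)\big)$ is a monic polynomial in the real variable $t$, so this element of $B$ is invertible for all small $t>0$. For such $t$ we can write $a_1+tw=ac$ with $c\in B$ and
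\[
E(a^*a)=1,\qquad E(u_i^*a)=0\quad(1\le i\le n).
\]
It therefore suffices to approximate $a$.

Fix an even $L$ with $1/L+\|a\|/\sqrt L\le\e_0$. With the $w_j$ of Lemma \ref{sums}(a), put
\[
b_j=\sqrt{1-1/L}\;w_j+a/\sqrt L\qquad(1\le j\le L).
\]
Then $\|b_j-w_j\|\le\e_0$ and $\sum_j b_j=\sqrt L\,a$. Along the net, $E(u_i^*b_j)\to0$ and $E(b_j^*b_l)\to\delta_{jl}1$. Given $\delta>0$, fix a member of the net for which all these quantities differ from their limits by less than $\delta$.

For $j=1,\dots,L$ in turn, use Lemma \ref{sums}(b) to choose unitaries $v_{j1},\dots,v_{j9}$ with sum $3b_j$ such that the following elements all have norm less than $\delta$:
\[
E(u_i^*v_{jk}),\quad E(v_{jk}^*v_{jl})\ \ (k\ne l),\quad
E(b_{j'}^*v_{jk})\ \ (j'>j),\quad E(v_{j'l}^*v_{jk})\ \ (j'<j).
\]
This is possible because their limits along the net are
\[
\tfrac13E(u_i^*b_j),\quad \tfrac18\big(E(b_j^*b_j)-1\big),\quad \tfrac13E(b_{j'}^*b_j),\quad \tfrac13E(v_{j'l}^*b_j),
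\]
and the last of these was made small at step $j'$. We obtain $9L$ unitaries with
\[
a=\frac1{3\sqrt L}\sum_{j,k}v_{jk},
\]
whose inner products with each other and with the $u_i$ have norm less than $\delta$.

Now apply Lemma \ref{exact} to them one at a time, each time adding the corrected unitary to the orthonormal family. Since $n$ and $L$ were fixed before $\delta$, the corrections tend to $0$ in norm as $\delta\to0$. So $a$ is arbitrarily close to the span of the enlarged family.
\end{proof}

We turn to nonseparable GNS spaces. In the next three lemmas we assume that $\kappa=\dim H$ is uncountable and that \eqref{star} holds. We write $P_G$ for the projection onto a closed subspace $G$, and $[T]$ for the closed span of a set $T$.

\begin{lemma}\label{lyap}
Let $G\subseteq H$ be a closed subspace with $\dim G<\kappa$. For each self-adjoint contraction $b\in\M$ there is a symmetry $s\in\M$ with $P_Gs\xi=P_Gb\xi$.
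\end{lemma}

\begin{proof}
Let $\mu=\max(\dim G,\aleph_0)$, let $\Omega$ consist of $\xi$ and an orthonormal basis of $G$, and let $q\in\M$ be the projection onto $[\M'\Omega]$. By the comparison theorem, there is a central projection $z$ with
\[
zq\precsim z(1-q),\qquad (1-z)(1-q)\precsim(1-z)q .
\]
The dilation \eqref{halmos} gives a symmetry $s_0$ of $z\M$ with $qs_0q=zqbq$. Hence $P_Gs_0\xi=P_Gzb\xi$.

Let $s_1$ be an extreme point of the weakly compact convex set of self-adjoint contractions $y\in(1-z)\M$ with $P_Gy\xi=P_G(1-z)b\xi$. We claim that $s_1$ is a symmetry of $(1-z)\M$, so that $s=s_0+s_1$ works. If not, $s_1$ has a nonzero spectral projection $e\le1-z$ with $\|s_1e\|<1$. By extremality, $h\mapsto P_Gh\xi$ is injective on the self-adjoint part of $e\M e$. Thus $e\M e$ is separated by at most $\mu$ normal functionals.

Choose a partial isometry $v$ with $v^*v\le q$ and $vv^*=(1-z)(1-q)$. No nonzero projection below $1-z$ annihilates $\Omega\cup v\Omega$, so an orthogonal family of such projections has at most $\mu$ members. The central support $c$ of $e$ can therefore be written as $c=\sum_{i\in I}v_iv_i^*$, with partial isometries satisfying $v_i^*v_i\le e$ and with $|I|\le\mu$. Composing our functionals with the maps $y\mapsto v_i^*yv_j$, we get at most $\mu$ normal functionals that separate $c\M$. By compactness they define the weak topology of its unit ball, which thus has a dense subset of size at most $\mu$. Hence $cH=[c\M\xi]$ has dimension at most $\mu$, contradicting \eqref{star}.
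\end{proof}

Call a closed subspace $G$ \emph{tame} if $P_G\M\xi\subseteq\M\xi$. Adjoining finitely many vectors of $\M\xi\cap G^\perp$ preserves this property. The next lemma adapts the greedy procedure of \cite{htz}.

\begin{lemma}\label{greedy}
Let $G$ be tame with $\dim G<\kappa$, and let $\eta\in H$ and $\e>0$. There is a finite orthonormal set $T\subseteq\U(\M)\xi\cap G^\perp$ such that $\eta$ is within $\e$ of $G\oplus[T]$.
\end{lemma}

\begin{proof}
By density and tameness, we may assume that $\eta=y\xi$ is nonzero and orthogonal to $G$, with $y\in\M$. Let $G'=G\oplus\C\eta$. Lemma \ref{lyap} gives a symmetry $w$ with $P_{G'}w\xi=0$. The contraction $(y+2\|y\|w)/(3\|y\|)$ is invertible, so it equals $vb$ with $v$ unitary and $0\le b\le1$. Apply Lemma \ref{lyap} to $b$ and $v^*G'$, and let $s$ be the resulting symmetry. The unitary $u=vs$ satisfies $P_{G'}u\xi=\eta/(3\|y\|)$. Thus $u\xi\perp G$ and
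\[
c:=\la\eta,u\xi\ra=\|\eta\|^2/(3\|y\|).
\]

Replace $G$ by $G\oplus\C u\xi$ and $y$ by $y-cu$, and repeat, stopping if the residual vector vanishes. With $\eta_n=y_n\xi$, we have
\[
\|\eta_{n+1}\|^2=\|\eta_n\|^2-c_n^2,\qquad
\|y_{n+1}\|^2\le(\|y_n\|+c_n)^2\le\|y_n\|^2+\|\eta_n\|^2 .
\]
So $\|\eta_n\|$ decreases, $\|y_n\|^2=O(n)$, and $\sum_n\|\eta_n\|^4/\|y_n\|^2=9\sum_n c_n^2<\infty$. This forces $\eta_n\to0$.
\end{proof}

\begin{lemma}\label{chain}
Let $G$ be tame with $\dim G<\kappa$, let $\aleph_0\le\lambda\le\kappa$, and let $S\subseteq H$ with $|S|\le\lambda$. There is an orthonormal set $T\subseteq\U(\M)\xi\cap G^\perp$ with $|T|\le\lambda$ such that $G\oplus[T]$ is tame and contains $S$.
\end{lemma}

\begin{proof}
The set $\mathcal C=\{(1-P_G)y\xi: y\in\M,\ \|y\|\le1\}$ is weakly compact and convex, and lies in $\M\xi\cap G^\perp$. Let $f:H\to\mathcal C$ be the nearest point map, which is continuous. Call a closed subspace $K\subseteq G^\perp$ \emph{stable} if $f(K)\subseteq K$. The closure of an increasing union of stable subspaces is stable.

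If $K$ is stable, then $G\oplus K$ is tame. To see this, let $\zeta\in\mathcal C$ and $\eta=P_K\zeta$. Since $\eta-f(\eta)\in K$, the nearest point property gives
\[
\|\eta-f(\eta)\|^2=\operatorname{Re}\la\eta-f(\eta),\zeta-f(\eta)\ra\le0 .
\]
Hence $P_K\mathcal C\subseteq\mathcal C$, and so $P_K\M\xi\subseteq\M\xi$.

We now use induction on $\lambda$, for all $G$ and $S$ at once. If $\lambda=\aleph_0$, we build $T$ as an increasing union of finite sets by Lemma \ref{greedy}. We treat, with every tolerance $1/k$, each vector of $S$ and each vector $f(\eta)$, where $\eta$ is a finite $\mathbb Q[i]$-linear combination of vectors already chosen. Then $S\subseteq G\oplus[T]$, and $[T]$ is stable because $f$ is continuous with values in $G^\perp$.

If $\lambda$ is uncountable, we may write $S=\{\eta_\alpha:\alpha<\lambda\}$. We construct increasing orthonormal sets $T_\alpha\subseteq\U(\M)\xi\cap G^\perp$, for $\alpha\le\lambda$, such that $[T_\alpha]$ is stable, $|T_\alpha|\le\max(|\alpha|,\aleph_0)$, and $\eta_\alpha\in G\oplus[T_{\alpha+1}]$. Put $T_0=\emptyset$, and take unions at limit ordinals.

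Given $T_\alpha$ with $\alpha<\lambda$, put $\mu=\max(|\alpha|,\aleph_0)<\lambda$. The subspace $G\oplus[T_\alpha]$ is tame and has dimension less than $\kappa$. Repeated use of the lemma for $\mu$ gives sets $T_\alpha=T^0\subseteq T^1\subseteq\cdots$ of size at most $\mu$ such that $G\oplus[T^{n+1}]$ is tame and contains $\eta_\alpha$ and a dense subset of $f([T^n])$. Their union $T_{\alpha+1}$ has stable span. The set $T=T_\lambda$ is as required.
\end{proof}

We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{u_i\}_{i\in I}$ be a unitary basis and let $p\in\M'$ be a nonzero projection. Then $\|pu_i\xi\|=\|p\xi\|>0$ for all $i$. The identity $\operatorname{Tr}(p)=\sum_i\|pu_i\xi\|^2$ gives \eqref{star} if $I$ is finite, and shows that $pH$ is infinite dimensional otherwise. In the latter case, fix an orthonormal basis of $pH$. Each $u_i\xi$ has nonzero inner product with one of its members, and each member has nonzero inner product with only countably many $u_i\xi$. So $|I|\le\dim pH$, which is \eqref{star}.

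Conversely, assume \eqref{star}. If $\dim H=\aleph_0$, apply Theorem \ref{dense} with $B=\C1$ to a countable set $S$ with $S\xi$ dense in $H$. If $\dim H>\aleph_0$, then $A$ is a von Neumann algebra and $\varphi$ is normal, so $\pi$ identifies $\M$ with a direct summand of $A$. Apply Lemma \ref{chain} with $G=0$ and $S$ an orthonormal basis of $H$.

Finally, let $d=\dim H<\infty$. Write $\M=\bigoplus_j M_{n_j}(\C)$, acting by left multiplication on $H=\bigoplus_j M_{n_j\times r_j}(\C)$, and write $\xi=(\xi_j)$. The commutant is $\bigoplus_j M_{r_j}(\C)$ acting on the right. For its minimal projections, \eqref{star} says that $\xi_j^*\xi_j=(n_j/d)I_{r_j}$. After a change of basis in $\C^{n_j}$, the matrix $\xi_j$ is thus $\sqrt{n_j/d}$ times the first $r_j$ columns of the identity.

We use a variant of the construction in \cite[Theorem 2.2]{ckp}. Let $\omega=e^{2\pi i/d}$ and $s_j=\sum_{l<j}n_lr_l$. For $0\le t<d$, put
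\[
u_t=\bigoplus_j\Big[n_j^{-1/2}\,e^{2\pi i ab/n_j}\,\omega^{t(s_j+a+n_jb)}\Big]_{a,b=0}^{n_j-1}.
\]
Each block is a Fourier matrix multiplied on both sides by diagonal unitaries, so $u_t$ is unitary. The exponents $s_j+a+n_jb$ with $a<n_j$ and $b<r_j$ run once through $0,\dots,d-1$. Hence $\la u_t\xi,u_{t'}\xi\ra=\frac1d\sum_{k=0}^{d-1}\omega^{(t-t')k}=\delta_{tt'}$. Each $u_t$ is the exponential of a skew-adjoint element of $\M=\pi(A)$, so it lifts to a unitary of $A$.
\end{proof}

The hypothesis of Theorem \ref{main} cannot be dropped, even for traces on commutative algebras. The obstruction is that a dense subspace of a nonseparable Hilbert space need not contain an orthonormal basis; see \cite{farah}.

\begin{example}\label{example}
Let $Y=\{0,1\}^\Gamma$ with $|\Gamma|=\aleph_1$. This compact space is separable, so it has a dense sequence $(y_n)_{n\ge1}$ in which every term is repeated infinitely often. Let $\mu_n$ be the product measure under which each coordinate agrees with that of $y_n$ with probability $1-2^{-n}$. Let $\varphi$ be the state on $A=C(Y)$ given by $\mu=\sum_n2^{-n}\mu_n$.

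Condition \eqref{star} holds. Clearly $\dim H\le\aleph_1$. A nonzero projection in $\M'=L^\infty(\mu)$ is the indicator of a set $Y_0$ that depends on countably many coordinates, and $\mu_n(Y_0)>0$ for some $n$. The remaining coordinates, once centred, give $\aleph_1$ nonzero orthogonal functions in $L^2(Y_0,\mu_n)$. The natural map from $L^2(Y_0,\mu)$ to this space is bounded with dense range, so $\dim L^2(Y_0,\mu)=\aleph_1$.

On the other hand, the densities $g_n=d\mu_n/d\mu$ are bounded, so they lie in $H$. Each point mass $\delta_{y_m}$ is a weak$^*$ limit of a subsequence of $(\mu_n)$. Thus no nonzero $f\in A$ is orthogonal to all the $g_n$. By Bessel's inequality every orthonormal subset of $A\xi$ is countable, and so there is no unitary basis.
\end{example}

\section{Application}

In this section we draw some consequences for simple $C^*$-algebras and factors, and then extend the theorem of \cite{ckp} on regular subfactors.

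An \emph{Auerbach basis} of a Banach space is a biorthogonal system of norm one vectors and norm one functionals, in which the vectors have dense span and the functionals separate points.

\begin{corollary}\label{auerbach}
Let $A$ be a separable unital $C^*$-algebra and let $\varphi$ be a state whose GNS representation has no nonzero finite dimensional subrepresentation. Then $(A,\varphi)$ has a unitary basis with norm dense span in $A$. If $\varphi$ is faithful, this is an Auerbach basis of $A$. The hypothesis holds for every state if $A$ is simple and infinite dimensional.
\end{corollary}

\begin{proof}
Apply Theorem \ref{dense} with $B=\C1$ and $S$ dense in $A$. The coefficient functionals $\varphi(u_i^*\,\cdot\,)$ have norm one, and they separate points when $\varphi$ is faithful. A simple infinite dimensional algebra has no nonzero finite dimensional representation.
\end{proof}

When $H$ is infinite dimensional, \emph{it is enough to check \eqref{star} on central projections}. Indeed, let $p\in\M'$ have central support $z$, and suppose that $zH=[z\M\xi]$ is infinite dimensional. Then so is $z\M$, and hence so is $pH$, on which $z\M$ acts faithfully. As $\M'$ has a separating vector, $z$ is a countable sum of projections subequivalent to $p$ in $\M'$. Thus $\dim pH=\dim zH$. This gives Kadison's statement for factors of every type.

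\begin{corollary}
Every normal state on an infinite dimensional factor has a unitary basis.
\end{corollary}

Now let $N\subseteq M$ be an inclusion of $\sigma$-finite von Neumann algebras, with $N$ a factor, and let $E:M\to N$ be a faithful normal conditional expectation. Fix a faithful normal state $\psi$ on $N$. Unitaries $w_i\in M$ form an \emph{orthonormal basis over $N$} if $E(w_i^*w_j)=\delta_{ij}1$ and $\sum_i w_iN$ is dense in $L^2(M,\psi\circ E)$. For a finite family this is the Pimsner--Popa identity $y=\sum_i w_iE(w_i^*y)$ for $y\in M$. The inclusion is \emph{regular} if $M$ is generated by the group $\mathcal N_M(N)$ of unitaries that normalize $N$.

Crann, Kribs and Pereira \cite[Theorem 3.1 and Corollary 3.3]{ckp} showed that a regular inclusion of $II_1$-factors of finite index has an orthonormal basis in $\mathcal N_M(N)$. Irreducible regular inclusions of simple $C^*$-algebras, of any index, are treated in \cite{bsp}. Combining Theorem \ref{main} with the coset argument of Bakshi and Gupta \cite{bg}, we remove the restrictions on type and index. Note that $E$ restricts to a faithful normal state $\varphi$ on $Q=N'\cap M$.

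\begin{theorem}\label{regular}
Let $N\subseteq M$ be regular. Then $M$ has an orthonormal basis over $N$ contained in $\mathcal N_M(N)$ if and only if $(Q,\varphi)$ satisfies \eqref{star}. If $M$ is a factor, this holds if and only if either $Q$ has no nonzero finite dimensional direct summand, or $Q$ is finite dimensional and $\varphi$ is its Markov trace.
\end{theorem}

\begin{proof}
Let $\mathcal G=\mathcal N_M(N)$. The elements of $\mathcal G$ that induce inner automorphisms of $N$ form the normal subgroup $\mathcal G_0=\U(Q)\,\U(N)$. If $w\in\mathcal G\setminus\mathcal G_0$, then $E(w)y=(wyw^*)E(w)$ for all $y\in N$. This forces $E(w)=0$, since $N$ is a factor and the automorphism is outer.

Suppose that $\{u_i\}$ is a unitary basis for $(Q,\varphi)$, and let $\{v_g\}$ be coset representatives for $\mathcal G/\mathcal G_0$. The family $\{v_gu_i\}\subseteq\mathcal G$ is orthonormal by the preceding paragraph. For $q\in Q$ and $y\in N$, the square of the $L^2$-norm of $v_gqy$ is $\varphi(q^*q)\psi(y^*y)$. So the closure of $\sum_{g,i}v_gu_iN$ contains every $v_gqy$, and in particular it contains $\mathcal G$. By regularity it is all of $L^2(M,\psi\circ E)$.

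Conversely, let $\{w_i\}\subseteq\mathcal G$ be an orthonormal basis. Write those members that lie in $\mathcal G_0$ as $w_i=u_iy_i$, with $u_i\in\U(Q)$ and $y_i\in\U(N)$. The $u_i$ are orthonormal for $\varphi$, and the other members satisfy $E(w_i^*Q)=0$. Parseval's identity gives $\varphi(q^*q)=\sum_i|\varphi(u_i^*q)|^2$ for $q\in Q$, so the $u_i$ form a unitary basis. The first assertion now follows from Theorem \ref{main}.

Let $M$ be a factor, and put $H=L^2(Q,\varphi)$. If $Q$ has a nonzero finite dimensional summand, then \eqref{star} forces $\dim Q<\infty$. It then says that $\varphi$ is the Markov trace, by the last part of the proof of Theorem \ref{main}.

Otherwise, let $z$ be a nonzero central projection of $Q$, so that $zH$ is infinite dimensional. The supremum of the projections $wzw^*$, $w\in\mathcal G$, commutes with $\mathcal G$ and hence equals $1$. As $Q$ is $\sigma$-finite, countably many of them already have supremum $1$. The algebras $zQ$ and $wzw^*Q$ are isomorphic, so their standard Hilbert spaces $zH$ and $wzw^*H$ have the same dimension. Thus $\dim zH=\dim H$, and \eqref{star} holds.
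\end{proof}

\begin{corollary}
An inclusion $N\subseteq M$ of $II_1$-factors, of finite or infinite index, is regular if and only if it has an orthonormal basis in $\mathcal N_M(N)$ for the trace preserving expectation.
\end{corollary}

\begin{proof}
Suppose that the inclusion is regular. If $Q$ has a summand $zQ\cong M_n(\C)$, the distinct conjugates of $z$ under the normalizer are minimal central projections of $Q$, of equal trace and with sum $1$. So $Q\cong M_n(\C)\otimes\C^k$ with its Markov trace. In either case Theorem \ref{regular} applies.

Conversely, if there is such a basis, the von Neumann algebra generated by the normalizer is dense in $L^2(M)$, and hence equals $M$.
\end{proof}

We remark that Bakshi and Bhat \cite{bb} ask which conditional expectations $E:A\to B$ between finite dimensional algebras have an orthonormal basis of unitaries. Theorem \ref{dense} answers the corresponding question when $B$ is finite dimensional and $H$ is separable and infinite dimensional. Such a basis exists if and only if $\pi$ has no nonzero finite dimensional subrepresentation, the necessity following from Bessel's inequality as in the proof of Theorem \ref{main}. Our method needs weakly null unitaries that are also null under $E$. It does not decide their finite dimensional question, nor Popa's question \cite[\S3.5]{popa} on irreducible subfactors of integer index.

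\end{document}
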